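\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\epsi}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\depth}{depth}

\begin{document}
\title{A linear bound on the nonrepetitive choice number of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vertex coloring of a graph is nonrepetitive if no simple path carries the same sequence of colors on its two halves. The Thue choice number $\pi_l(G)$ is the least $k$ such that a nonrepetitive coloring of $G$ can be chosen from any lists of $k$ colors given to the vertices. Kozik and Micek (2013) proved that for every $\epsi>0$ there is a constant $c$ with $\pi_l(T)\leq c\Delta^{1+\epsi}$ for all trees $T$ of maximum degree $\Delta$. We give a short proof of the stronger bound $\pi_l(T)\leq\Delta+O(\sqrt{\Delta})$. The tree is colored greedily, level by level, using a weight function of Miller, and no color is ever erased. The same argument gives their second theorem, that lists of constant size suffice to avoid powers of exponent $2+\epsi$ on the paths of any tree.
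\end{abstract}

\maketitle

\section{Introduction}

A \emph{word} is a finite sequence of symbols, and a \emph{repetition} is a word $xx$ with $x$ nonempty. A word is \emph{nonrepetitive} if none of its blocks of consecutive symbols is a repetition.

Thue \cite{Thu06} constructed nonrepetitive words of every length over three symbols. The problem is harder when each position has its own list of allowed symbols. Grytczuk, Przyby{\l}o and Zhu \cite{GPZ11} showed with a version of the Local Lemma that lists of size $4$ suffice. Other proofs use entropy compression \cite{GKM13} or inductive counting \cite{Ros20}, and a recent computer-assisted proof of Rosenfeld \cite{Ros26} lowers the size to $3$. The proof for size $4$ that matters here is that of Rosenfeld and Shen \cite{RS25}, which builds on an argument of Miller \cite{Mil12}. Each forbidden continuation of the current word gets a weight that decreases exponentially with its length, and the next symbol is chosen to keep the total weight below $1$. We apply this strategy to trees.

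A coloring of the vertices of a graph $G$ is \emph{nonrepetitive} if the colors along every simple path form a nonrepetitive word. The \emph{Thue choice number} $\pi_l(G)$ is the least $k$ such that, whenever each vertex $v$ is given a list $L_v$ of at least $k$ colors, $G$ has a nonrepetitive coloring $f$ \emph{chosen from} the lists, that is, with $f(v)\in L_v$ for all $v$. Graphs of maximum degree $\Delta$ satisfy $\pi_l(G)=O(\Delta^2)$ by a result of Alon et al.\ \cite{AGHR02}, and in fact $\pi_l(G)\leq(1+o(1))\Delta^2$ \cite{DJKW16,Ros20}. See \cite{Woo21} for a survey.

Without lists, four colors are enough for every tree \cite{BGKNP07}. With lists no constant is enough: the construction of Fiorenzi et al.\ \cite{FOOZ11} gives trees of maximum degree $\Delta$ with $\pi_l(T)=\Omega(\frac{\log\Delta}{\log\log\Delta})$. To our knowledge, the best upper bound in terms of $\Delta$ has been the following.

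\begin{theorem}[Kozik and Micek \cite{KM13}]\label{thm:KM}
Given $\epsi>0$, there is a constant $c$ such that every tree $T$ of maximum degree $\Delta\geq1$ satisfies $\pi_l(T)\leq c\Delta^{1+\epsi}$.
\end{theorem}

Their proof is by entropy compression. It runs a depth-first backtracking procedure, records the run in a log with five components, and shows that the log determines the run. Our proof needs no backtracking, and it removes the $\epsi$.

\begin{theorem}\label{thm:linear}
Every tree $T$ of maximum degree $\Delta\geq1$ satisfies
\[
\pi_l(T)\leq\left\lceil\bigl(\sqrt{\Delta}+\sqrt{2}\bigr)^2\right\rceil\leq 6\Delta.
\]
\end{theorem}

Thus Theorem~\ref{thm:KM} holds with $c=6$ for every $\epsi$.

A word $s_1\ldots s_n$ has \emph{period} $l\geq1$ if $s_i=s_{i+l}$ for $1\leq i\leq n-l$. For real $r>1$, a coloring is \emph{$x^r$-free} if there is no $l\geq1$ for which the colors along some simple path form a word of period $l$ and length at least $rl$. The second theorem of \cite{KM13} says that trees have $x^{2+\epsi}$-free colorings from lists of size $4\lceil2/\epsi\rceil$. We obtain this too, with a constant that is never larger.

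\begin{theorem}\label{thm:powers}
Let $\epsi>0$ and $q=\lceil2/\epsi\rceil$. Every tree has an $x^{2+\epsi}$-free coloring chosen from any lists of size at least $(1+\sqrt{q})^2$.
\end{theorem}

For example, lists of size $6$ suffice for an $x^3$-free coloring, where \cite{KM13} needs $8$.

Both theorems follow from Lemma~\ref{lem:greedy} below. The method of that lemma is not new: it is the strategy of \cite[Proposition~2.1]{Mil12}, in the adaptive form of \cite[Theorem~1]{RS25}, played on all branches of a tree at once. We prove it in full. The reduction of Theorem~\ref{thm:powers} to paths going away from the root comes from \cite{KM13}, and the idea of forbidding a block to reappear after a gap occurs in \cite{KM13,GJKM16}. What we add is the observation behind Theorem~\ref{thm:linear}. Read a path in a rooted tree towards its deeper end. Then its last quarter goes straight down, and its second quarter lies entirely on levels above the last quarter. In a repetition these two quarters have the same colors. So, if we color level by level, the words that the last quarter must avoid are all known before its first vertex is colored.

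\section{Proofs}

All trees are finite, and we fix a root in each. We write $\depth(v)$ for the distance from $v$ to the root. The \emph{ancestors} of $v$ are the other vertices on the path from $v$ to the root, and the nearest of them is the \emph{parent} of $v$. A path $v_1\ldots v_m$ is \emph{downward} if $v_i$ is the parent of $v_{i+1}$ for all $i<m$. Every path has a unique vertex of least depth, its \emph{top}, and the two subpaths from the top to the ends are downward. Under a coloring $f$, the path $v_1\ldots v_m$ \emph{spells} the word $f(v_1)\ldots f(v_m)$.

\begin{lemma}\label{lem:greedy}
Let $a,b\geq1$ and let $T$ be a rooted tree with lists of size at least $k=(\sqrt a+\sqrt b)^2$. Suppose that for each vertex $u$ we have a rule which, given the colors of the vertices of depth less than $\depth(u)$, produces a set $F_u$ of nonempty words containing at most $ab^{m-1}$ words of each length $m$. Then there is a coloring chosen from the lists in which, for every $u$, no downward path starting at $u$ spells a word of $F_u$.
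\end{lemma}

\begin{proof}
Put $t=b+\sqrt{ab}$. Give each word of length $m\geq0$ the weight $t^{-m}$, and let $w(S)$ be the total weight of a set $S$ of words. Then
\[
1+w(F_u)\leq1+\sum_{m\geq1}ab^{m-1}t^{-m}=1+\frac{a}{t-b}=\frac kt.
\]

We color the vertices in order of nondecreasing depth. Along with the color $f(v)$ we define a set of words $R_v$, the continuations forbidden below $v$, and we keep $w(R_v)<1$.

When we reach $v$, the set $F_v$ is already determined. Let $S=F_v\cup R_p$, where $p$ is the parent of $v$, or $S=F_v$ if $v$ is the root. Then $w(S)<k/t$. Since $|L_v|\geq k$, there is a color $\alpha\in L_v$ such that the words of $S$ beginning with $\alpha$ have total weight less than $1/t$. Set
\[
f(v)=\alpha\qquad\text{and}\qquad R_v=\{x:\alpha x\in S\}.
\]
Deleting the first symbol of a word multiplies its weight by $t$, so $w(R_v)<1$.

Suppose that a downward path $v_1\ldots v_m$ spells a word of $F_{v_1}$. By induction on $i$, the word $f(v_{i+1})\ldots f(v_m)$ belongs to $R_{v_i}$ for $1\leq i\leq m$. Hence $R_{v_m}$ contains the empty word, which has weight $1$. This contradicts $w(R_{v_m})<1$.
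\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
For each ancestor $z$ of a vertex $u$, say at distance $l$, put into $F_u$ the word spelled by the first $\lceil l/q\rceil$ vertices of the path from $z$ to $u$. These vertices are ancestors of $u$, because $\lceil l/q\rceil\leq l$. Each length $m$ arises from at most $q$ values of $l$. So Lemma~\ref{lem:greedy} applies with $a=q$ and $b=1$. Let $f$ be the resulting coloring.

Suppose that some path with at least $(2+\epsi)l$ vertices spells a word of period $l$, and put $m=\lceil l/q\rceil$. One of the two subpaths from its top to its ends has at least $(1+\epsi/2)l\geq l+l/q$ vertices, and hence at least $l+m$. Periods survive reversal, so we get a downward path $v_1\ldots v_{l+m}$ spelling a word of period $l$. Then $v_{l+1}\ldots v_{l+m}$ spells $f(v_1)\ldots f(v_m)\in F_{v_{l+1}}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
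Let the lists have size at least $(\sqrt\Delta+\sqrt2)^2$. This number is at most $(1+\sqrt2)^2\Delta<6\Delta$, which gives the second inequality of the theorem.

For each vertex $u$ and each $m\geq1$, put into $F_u$ the words spelled by all simple paths with $m$ vertices that end at an ancestor of $u$ at distance $m$ or $m+1$ from $u$. There are at most $2\Delta^{m-1}$ such paths. Every vertex of such a path has depth at most
\[
(\depth(u)-m)+(m-1)<\depth(u).
\]
So Lemma~\ref{lem:greedy} applies with $a=2$ and $b=\Delta$. We claim that the resulting coloring is nonrepetitive.

Suppose that a simple path $v_1\ldots v_{2l}$ spells a repetition. Reversing the path if necessary, we may assume that its top is among $v_1,\ldots,v_l$, so that $v_l\ldots v_{2l}$ is downward. Put $m=\lceil l/2\rceil$ and $u=v_{2l-m+1}$. Then $v_l$ is an ancestor of $u$ at distance $l-m+1\in\{m,m+1\}$, and therefore the word spelled by $v_{l-m+1}\ldots v_l$ belongs to $F_u$. The downward path $v_{2l-m+1}\ldots v_{2l}$ starts at $u$ and spells the same word, a contradiction.
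\end{proof}

\end{document}
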